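\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bottom=3cm,top=2cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}

\begin{document}

\title[Borel maximal cofinitary groups at uncountable cardinals]{Borel maximal cofinitary groups and eventually different families at uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. We prove in ZFC that there is a $\kappa$-Borel maximal cofinitary group of permutations of $\kappa$.

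Maximal eventually different families in ${}^\kappa\kappa$ behave differently. There is a $\kappa$-Borel one when $\kappa$ is weakly compact. However, it is consistent with GCH, relative to ZFC alone, that there is no analytic one for any regular uncountable $\kappa$. These results answer two questions of H.~Horowitz and S.~Shelah (Math. Log. Q.~68 (2022), 346--351), the one about groups under the customary assumption $\kappa^{<\kappa}=\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. The \emph{generalized Baire space} is the set ${}^\kappa\kappa$, where a basic open set consists of all extensions of some $s\in{}^{<\kappa}\kappa$. The \emph{$\kappa$-Borel} sets are generated from the open sets by complements and unions of size $\kappa$. If $T$ is a tree of pairs of sequences in ${}^{<\kappa}\kappa$ of equal length, then $[T]$ denotes its set of $\kappa$-branches and
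\[
p[T]=\{x\in{}^\kappa\kappa:(x,w)\in[T]\text{ for some }w\}.
\]
Sets of this form are called \emph{analytic}. Every $\kappa$-Borel set is analytic; see \cite{FHK} for this and for further background.

Two functions in ${}^\kappa\kappa$ are \emph{eventually different} if they agree at fewer than $\kappa$ points. An \emph{eventually different family} is a set of pairwise eventually different functions. A subgroup of $\Sym(\kappa)$ is \emph{cofinitary} if each of its elements other than the identity has fewer than $\kappa$ fixed points. In both cases, \emph{maximal} refers to inclusion among objects of the same kind. The structure of maximal cofinitary groups on uncountable cardinals is studied in \cite{FS}.

For $\kappa=\omega$, the definability of these objects is well understood. Mathias \cite{Mathias} proved that no infinite maximal almost disjoint family is analytic. In contrast, Horowitz and Shelah constructed a Borel maximal eventually different family \cite{HSmed} and a Borel maximal cofinitary group \cite{HSmcg}. Their constructions were simplified and sharpened by Schrittesser \cite{Smed,Smcg}.

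In \cite{HSmad}, Horowitz and Shelah showed that the analogue of Mathias' theorem can hold at a supercompact cardinal. They then asked whether their two existence theorems have uncountable versions (Questions 4 and 5 in the arXiv version). Does ZFC prove, for every or at least for some regular uncountable $\kappa$, that there is a $\kappa$-Borel maximal eventually different family? Does it prove that there is a $\kappa$-Borel maximal cofinitary group? They also asked both questions for particular classes of cardinals, such as successors and non-Mahlo inaccessibles. We know of no earlier answer to either question.

The two questions turn out to have opposite answers. The main result of Section~\ref{groups} is the following.

\medskip\noindent
{\bf Theorem~\ref{main}.} {\it For every uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, there is a $\kappa$-Borel maximal cofinitary subgroup of $\Sym(\kappa)$.}
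\medskip

This applies to every inaccessible cardinal, to $\omega_1$ under CH, and to all regular uncountable cardinals under GCH. We prove nothing about groups in the case $\kappa^{<\kappa}>\kappa$.

In Section~\ref{families} we turn to eventually different families. The countable construction generalizes when $\kappa$ is weakly compact (Proposition~\ref{wc}), but not in general.

\medskip\noindent
{\bf Theorem~\ref{nomed}.} {\it For every uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, there is a $\kappa$-strategically closed, $\kappa^+$-c.c. forcing after which no maximal eventually different family in ${}^\kappa\kappa$ is analytic.}
\medskip

This can be arranged at all regular uncountable cardinals at once, together with GCH (Corollary~\ref{global}). So the question about families has a negative answer in all of the forms listed above.

Both proofs have a step that resembles a device of Szir\'aki and V\"a\"an\"anen \cite[Section~2]{SV}. To construct perfect independent sets for $\mathbf\Sigma^0_2$ relations, they attach to each node of ${}^{<\kappa}2$ a set which is positive for a normal ideal. The completeness of the ideal makes the relevant data constant on a positive set, and a ${<}\kappa$-closed family of positive sets carries the construction through limit levels. In Section~\ref{groups} the nodes of ${}^{<\kappa}2$ carry stationary sets, and pressing down replaces the finite counting of the countable case. In Section~\ref{families} they carry forcing conditions, and a ${<}\kappa$-closed family of enumerated trees takes us through limits. The large cardinal hypothesis of \cite{SV} is not needed for either proof.

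We borrow the following ideas. Coding a function into a generator, and then modifying the generators on almost disjoint sets, comes from \cite{HSmed,HSmcg,Smed,Smcg}. Those proofs rely on a Ramsey-type selection of a chain or an antichain, which a $\kappa$-Souslin tree obstructs. For groups we avoid it by selecting \emph{pairs} of nodes that split high up, as in Kurepa's proof that the square of a Souslin tree is not c.c.c. For families we show that the obstruction is real. Here we use Jech's forcing for adding a Souslin tree \cite{Jech67}, and Kunen's observation \cite{Kunen} that adding such a tree together with a branch can be a closed forcing.

\medskip\noindent
{\bf Notation.}
A set is \emph{small} if it has size less than $\kappa$, and \emph{almost all} means all but a small set. The set $H_\kappa$ has size $\kappa$. We fix a well-ordering of it, and whenever we choose an element of $H_\kappa$, we take the least suitable one.

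A property of a function $x$, or an object constructed from $x$, is \emph{first order} if it is uniformly definable in $(H_\kappa,\in,x)$ from finitely many additional predicates that do not depend on $x$. A first order property defines a $\kappa$-Borel set. Indeed, atomic formulas define clopen sets, and quantifiers correspond to unions and intersections of size $\kappa$. First order constructions are closed under composition. They are also closed under recursions of length $\kappa$ with values in $H_\kappa$, since the proper initial segments of such a recursion belong to $H_\kappa$.

\section{Borel maximal cofinitary groups}\label{groups}

Throughout this section $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. The group will act on a set $X\subseteq H_\kappa$ of size $\kappa$, which can be identified with $\kappa$.

We first outline the proof. The set $X$ is a forest whose edges are labelled by elements of ${}^{<\kappa}2$. Each $h\in{}^\kappa2$ gives a generator $a_h$, an involution which mostly moves points along edges labelled by initial segments of $h$. The group is cofinitary because the graph drawn by finitely many generators has no cycles outside a small set.

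To make the group maximal, we allow each permutation $f$ to add some edges between different trees to one generator. If $f$ moves suitable roots to other trees, the new edges copy $f$. If $f$ keeps these roots in their own trees, copying $f$ may create cycles. Whether it does depends on the existence of a $\kappa$-branch in a certain tree, which we cannot test in a Borel way. In that case we add two edges at a time, so that the generator commutes with $f$ at $\kappa$ many points.

\medskip
Fix an injection $\ell:H_\kappa\to\kappa$ with $\ell(p)\geq\mathrm{rank}(p)$ for all $p$. For $\delta<\kappa$, let $X_\delta$ be the smallest set of finite sequences that contains the \emph{root} $r_\delta=\langle\delta\rangle$ and contains, with each $p$, its \emph{children}
\[
p[s,i]=p\conc\langle(s,i)\rangle\qquad(s\in{}^{\ell(p)}2,\ i<\omega).
\]
The pair $\{p,p[s,i]\}$ is a \emph{tree edge} with \emph{label} $s$. Every label occurring in $X_\delta$ has length at least $\delta$. Let $X=\bigcup_{\delta<\kappa}X_\delta$. The \emph{depth} of a point is its distance from its root. For $J\subseteq{}^\kappa2$, a point is \emph{$J$-visible} if every label on the path from its root to it is an initial segment of a member of $J$.

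\begin{definition}\label{links}
A \emph{link} is a pair of points from two different trees $X_\delta$. A \emph{link system} is a set $L$ of pairwise disjoint links such that, for all $p$ and $s$, only finitely many of the points $p[s,i]$ lie in $\bigcup L$.

Given $h\in{}^\kappa2$ and a link system $L$, we partition $X$ into pairs. First take the links in $L$. Then proceed by recursion on depth: if $p\notin\bigcup L$ and $p$ has not been paired with its parent, pair it with $p[h\res\ell(p),i]$, for the least $i$ such that this point is not in $\bigcup L$. Let $a(h,L)$ be the involution of $X$ which exchanges the two points of each pair. We call the pairs the \emph{edges} of $a(h,L)$.
\end{definition}

Note that $a(h,L)$ has no fixed points, and that the labels of its tree edges are initial segments of $h$. Its tree edges in $X_\delta$ depend only on $h$ and on $X_\delta\cap\bigcup L$.

The next lemma will be used for permutations that move roots to trees of smaller index.

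\begin{lemma}\label{antichain}
Let $A\subseteq\kappa$ be unbounded. For $\xi\in A$, let $\gamma_\xi<\kappa$ and let $\Lambda_\xi\subseteq{}^{\gamma_\xi}2$ have size $\kappa$. Then there are an increasing sequence $(\xi_\zeta:\zeta<\kappa)$ in $A$ and pairwise incomparable $s_\zeta\in\Lambda_{\xi_\zeta}$. They can be chosen in a first order way from the data.
\end{lemma}

\begin{proof}
It suffices to define an antichain $W\subseteq{}^{<\kappa}2$ such that, for each $\eta<\kappa$, there are $\kappa$ many members of $W$ which are initial segments of elements of $\bigcup_{\xi\in A\setminus\eta}\Lambda_\xi$. We can then choose the $\xi_\zeta$ and $s_\zeta$ recursively, so that the $s_\zeta$ extend distinct members of $W$.

Let $\Lambda_\xi\res\beta=\{s\res\beta:s\in\Lambda_\xi\}$ for $\beta\leq\gamma_\xi$, and let $\Lambda_\xi\res\beta=\emptyset$ otherwise. Suppose that for some $\beta$ the set $\bigcup_{\xi\in A\setminus\eta}\Lambda_\xi\res\beta$ has size $\kappa$ for every $\eta$. Then $W={}^\beta2$ works.

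Suppose there is no such $\beta$. Let $\beta_\xi$ be least with $|\Lambda_\xi\res\beta_\xi|=\kappa$, and put
\[
U=\bigcup\{\Lambda_\xi\res\beta:\xi\in A,\ \beta<\beta_\xi\}.
\]
This set is closed under initial segments. Each of its levels is small, because a tail of the indices $\xi$ contributes a small set altogether, and each earlier $\xi$ contributes a small set. Let $W$ be the set of minimal elements of ${}^{<\kappa}2\setminus U$. For every $\xi\in A$, almost all elements of $\Lambda_\xi\res\beta_\xi$ belong to $W$, so $W$ is as required.
\end{proof}

By Solovay's theorem \cite[Theorem~8.10]{Jech}, we may fix pairwise disjoint stationary sets $S_t\subseteq\kappa$, for $t\in{}^{<\kappa}2$, consisting of limit ordinals. Using a fixed bijection between $X\times X$ and $\kappa$, code the graph of each $f\in\Sym(X)$ by some $\hat f\in{}^\kappa2$. For $i<\omega$, let $h_{f,i}\in{}^\kappa2$ consist of $i$ zeros, followed by a one, followed by $\hat f$. The map $(f,i)\mapsto h_{f,i}$ is injective.

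Let $f\in\Sym(X)$. Write $S^f_\xi=S_{\hat f\res\xi}$, and define $F:\kappa\to\kappa$ by $f(r_\delta)\in X_{F(\delta)}$. We are going to define a set $C_f$ of size $\kappa$ such that
\begin{equation}\label{own}
C_f\subseteq\bigcup_{\xi<\kappa}S^f_\xi\quad\text{and}\quad|C_f\cap S^f_\xi|\leq1\text{ for all }\xi<\kappa.
\end{equation}
We will also give a link system to at most one of the $h_{f,i}$. There are three cases.

\smallskip\noindent
{\bf Case U.} \emph{For $\kappa$ many $\xi$, some $\delta\in S^f_\xi$ has $F(\delta)>\delta$.}
Choose $\delta_\zeta$, for $\zeta<\kappa$, from pairwise different sets $S^f_\xi$, so that
\[
F(\delta_{\zeta'})<\delta_\zeta<F(\delta_\zeta)\quad\text{for all }\zeta'<\zeta.
\]
Let $C_f=\{\delta_\zeta:\zeta<\kappa\}$.

\smallskip\noindent
{\bf Case E.} \emph{Case U fails, and for $\kappa$ many $\xi$, some $\delta\in S^f_\xi$ has $F(\delta)=\delta$.}
Let $C_f$ consist of one such $\delta$ for each such $\xi$.

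\smallskip\noindent
{\bf Case D.} \emph{For almost all $\xi$, the function $F$ is regressive on $S^f_\xi$.}
Fix such a $\xi$. By Fodor's lemma, there is $\rho$ such that
\[
Q=X_\rho\cap\{f(r_\delta):\delta\in S^f_\xi\}
\]
has size $\kappa$. As $\kappa$ is regular and uncountable, some $p\in X_\rho$ has $\kappa$ many children that lie on paths from $r_\rho$ to points of $Q$. Only countably many children of $p$ share a label. So the labels of these children form a set $\Lambda_\xi\subseteq{}^{\ell(p)}2$ of size $\kappa$.

Apply Lemma~\ref{antichain} to the sets $\Lambda_\xi$. Choose $\delta_\zeta\in S^f_{\xi_\zeta}$ such that $s_\zeta$ is a label on the path from the root to $f(r_{\delta_\zeta})$. Let $C_f=\{\delta_\zeta:\zeta<\kappa\}$.

\smallskip
In Cases U and D, we give $h_{f,0}$ the links $\{r_\delta,f(r_\delta)\}$ for $\delta\in C_f$. We call these \emph{single links}. The \emph{source} of such a link is $r_\delta$, its \emph{target} is $f(r_\delta)$, and its \emph{base} is $\delta$.

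These links form a link system. In Case U, each tree contains at most one endpoint. In Case D, the targets are distinct and are not roots. Moreover, for fixed $p$ and $s$, the paths to the points $p[s,i]$ all carry the same finitely many labels. Since the $s_\zeta$ are distinct, only finitely many of these points are targets.

For $h\in{}^\kappa2$, let $L^0_h$ be the set of single links given to $h$, which may be empty, and let $a^0_h=a(h,L^0_h)$.

\medskip
It remains to define the links in Case E. Let $k<\omega$ be least such that
\[
D=\{\delta\in C_f:f(r_\delta)\text{ has depth }k\}
\]
has size $\kappa$. If $k=0$, we say that $f$ falls under {\bf(E0)}.

Suppose $k>0$. For $\delta\in D$, let $\pi_\delta$ be the path from $r_\delta$ to $f(r_\delta)$. If its labels are $s_1,\dots,s_k$, in this order, put
\[
t_\delta=(s_1\res\delta,\dots,s_k\res\delta).
\]
Restrictions of such tuples are taken coordinatewise. We say that $\delta<\delta'$ in $D$ \emph{split above $\gamma$} if $\gamma\leq\delta$ and $t_\delta\res\gamma=t_{\delta'}\res\gamma$, but $t_\delta\neq t_{\delta'}\res\delta$.

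\begin{enumerate}
\item[{\bf(E1)}] For every $\gamma<\kappa$, some pair splits above $\gamma$.
\end{enumerate}
If (E1) fails, choose $\gamma^*$ such that no pair splits above $\gamma^*$. Partition $D\setminus\gamma^*$ into classes according to the value of $t_\delta\res\gamma^*$. Within each class, the tuples $t_\delta$ extend one another.
\begin{enumerate}
\item[{\bf(E2)}] Every class is small.
\end{enumerate}
If (E2) fails too, let $D'$ be the class of size $\kappa$ with the least minimum. There are unique $h_1,\dots,h_k\in{}^\kappa2$ such that $t_\delta=(h_1\res\delta,\dots,h_k\res\delta)$ for all $\delta\in D'$. Call $\delta\in D'$ \emph{realized} if, for each $j$, the $j$th edge of $\pi_\delta$ is an edge of $a^0_{h_j}$. Two possibilities remain.
\begin{enumerate}
\item[{\bf(E3)}] There are $\kappa$ many realized elements of $D'$.
\item[{\bf(E4)}] Almost all elements of $D'$ are not realized.
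\end{enumerate}

Under (E0) and (E3), $f$ gives no links. Under (E1), (E2) and (E4), we recursively choose pairs $\delta_\zeta<\delta'_\zeta$ in $D$, for $\zeta<\kappa$, each pair lying above all earlier ones. We require the following:
\begin{itemize}
\item under (E1), the $\zeta$th pair splits above $\zeta$;
\item under (E2), the $\delta_\zeta$ belong to pairwise different classes;
\item under (E4), the $\delta_\zeta$ are elements of $D'$ that are not realized.
\end{itemize}
Let $i=0$ under (E1) and (E2). Under (E4), let $i$ be least with $h_{f,i}\notin\{h_1,\dots,h_k\}$. We give $h_{f,i}$ the links
\[
\{r_{\delta_\zeta},r_{\delta'_\zeta}\}\ \text{ for all }\zeta<\kappa,\qquad
\{f(r_{\delta_\zeta}),f(r_{\delta'_\zeta})\}\ \text{ for }0<\zeta<\kappa.
\]
We call these \emph{twin links}. The links with index $\zeta$ have \emph{base} $\delta_\zeta$. Since $k>0$, the twin links are pairwise disjoint. Each tree contains at most two of their endpoints, so they form a link system.

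Finally, for $h\in{}^\kappa2$, let $L_h$ be the set of all links given to $h$, and let
\[
a_h=a(h,L_h).
\]
Every step above is first order, so $a_h$ is first order in $h$. The definition is not circular, because the links in Case E refer only to the involutions $a^0_h$.

\begin{lemma}\label{basic}
Let $f\in\Sym(X)$.
\begin{enumerate}[1.]
\item If $f'\neq f$, then $C_f\cap C_{f'}$ is small.
\item If $f$ falls under Case D and $J\subseteq{}^\kappa2$ is finite, then only finitely many targets of the links given by $f$ are $J$-visible.
\item If $f$ falls under (E3) or (E4), then for almost all $\delta\in C_f$ and all $j$, the involutions $a_{h_j}$ and $a^0_{h_j}$ have the same tree edges in $X_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 follows from \eqref{own}, since the sets $S_t$ are disjoint and $\hat f$, $\hat f'$ have only a small set of common initial segments. For item~2, note that each member of $J$ extends at most one $s_\zeta$.

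In item~3, we have $a_{h_j}=a^0_{h_j}$ unless $h_j$ received twin links from some $f'$. In that case $f'\neq f$: under (E3) $f$ gives no links, and under (E4) we chose $i$ to avoid $h_j$. Now $L^0_{h_j}=\emptyset$, and the endpoints of $L_{h_j}$ lie in trees indexed by elements of $C_{f'}$. So item~1 applies.
\end{proof}

Say that a path is \emph{$J$-covered} if each of its edges is an edge of $a_h$ for some $h\in J$.

\begin{lemma}\label{twins}
Suppose $f$ falls under (E1), (E2) or (E4), and $J\subseteq{}^\kappa2$ is finite. Then for almost all $\zeta$, the paths $\pi_{\delta_\zeta}$ and $\pi_{\delta'_\zeta}$ are not both $J$-covered.
\end{lemma}

\begin{proof}
If $\pi_\delta$ is $J$-covered, there is $\bar g=(g_1,\dots,g_k)\in J^k$ such that its $j$th edge is an edge of $a_{g_j}$ for each $j$. Then $t_\delta=\bar g\res\delta$. Choose $\beta<\kappa$ such that distinct members of $J$ differ below $\beta$. Under (E4), require this of $J\cup\{h_1,\dots,h_k\}$.

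Under (E1), suppose that $\zeta\geq\beta$ and that both paths are covered, with tuples $\bar g$ and $\bar g'$. Then $\bar g\res\zeta=\bar g'\res\zeta$, so $\bar g=\bar g'$. Hence $t_{\delta_\zeta}=t_{\delta'_\zeta}\res\delta_\zeta$, contrary to the choice of the pair.

Under (E2), the tuple $\bar g$ determines the class of $\delta$. So $\pi_{\delta_\zeta}$ is covered for only finitely many $\zeta$.

Under (E4), suppose that $\delta_\zeta\geq\beta$ and that $\pi_{\delta_\zeta}$ is covered. Then $g_j=h_j$ for all $j$. If $\zeta$ is large enough, item~3 of Lemma~\ref{basic} shows that $\delta_\zeta$ is realized, a contradiction.
\end{proof}

For $J\subseteq{}^\kappa2$, let $G_J$ be the multigraph on $X$ with one edge of colour $h$ for each $h\in J$ and each edge of $a_h$. Two parallel edges count as a cycle.

\begin{lemma}\label{acyclic}
If $J$ is finite, there is a small set $B\subseteq X$ which meets every cycle of $G_J$.
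\end{lemma}

\begin{proof}
Only finitely many permutations give links to members of $J$, and we consider only these permutations and links. By Lemmas~\ref{basic} and~\ref{twins}, there is $\gamma<\kappa$ such that:
\begin{enumerate}[(i)]
\item distinct members of $J$ differ below $\gamma$;
\item the sets $C_f\setminus\gamma$ are pairwise disjoint;
\item no link from Case D with base at least $\gamma$ has a $J$-visible target;
\item if twin links have base $\delta_\zeta\geq\gamma$, then $\zeta>0$, and $\pi_{\delta_\zeta}$ and $\pi_{\delta'_\zeta}$ are not both $J$-covered.
\end{enumerate}
Let $B$ consist of the points $p$ with $\ell(p)<\gamma$ and the endpoints of the links with base below $\gamma$. This set is small.

Suppose that $Z$ is a cycle disjoint from $B$. The label of a tree edge on $Z$ has length at least $\gamma$, so by (i) this edge occurs in only one colour. Hence $Z$ cannot consist of tree edges alone. All links on $Z$ have base at least $\gamma$.

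Partition $X$ into \emph{cells} as follows. For each pair of twin links with base $\delta_\zeta\geq\gamma$, the set $X_{\delta_\zeta}\cup X_{\delta'_\zeta}$ is a cell. Each remaining tree is a cell. By (ii), this is a partition. Also by (ii), the tree containing the source of a single link on $Z$ is a cell by itself, and different single links on $Z$ have their sources in different cells. Thus the edges of $Z$ that join two different cells are exactly its single links. Let $m$ be their number.

Suppose $m>0$. Every cell that $Z$ meets is entered and left, so it contains at least two of the $2m$ ends of these links. On the other hand, $Z$ meets the $m$ cells containing the sources. It follows that $Z$ meets no other cell, and that each of these $m$ cells is a tree containing exactly two ends: one source, which is its root, and one target. In each of these trees, $Z$ therefore runs along tree edges from the target to the root. So all the targets are $J$-visible. By (iii), all $m$ links come from Case U. But then the target of the link with the largest base lies in a tree whose index exceeds all the bases. This is a contradiction.

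Hence $m=0$, and $Z$ lies in a single cell. Since $Z$ contains a link, this cell has the form $X_{\delta_\zeta}\cup X_{\delta'_\zeta}$, and $Z$ uses both of its twin links. The rest of $Z$ must consist of the paths $\pi_{\delta_\zeta}$ and $\pi_{\delta'_\zeta}$. This contradicts (iv).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For every uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, there is a $\kappa$-Borel maximal cofinitary subgroup of $\Sym(\kappa)$.
\end{theorem}

\begin{proof}
Let $\mathcal G\leq\Sym(X)$ be generated by $\{a_h:h\in{}^\kappa2\}$. Every element of $\mathcal G$ other than the identity has the form
\begin{equation}\label{word}
g=a_{g_n}\circ\dots\circ a_{g_1},\qquad n\geq1,\quad g_j\in{}^\kappa2,\quad g_j\neq g_{j+1}.
\end{equation}

\emph{The group is cofinitary.} Let $g$ be as in \eqref{word}, let $J=\{g_1,\dots,g_n\}$, and take $B$ from Lemma~\ref{acyclic}. A fixed point $q_0$ of $g$ gives a closed walk in $G_J$, namely $q_j=a_{g_j}(q_{j-1})$ for $1\leq j\leq n$. Consecutive edges of this walk have different colours, and $G_J$ has no loops. So the walk contains a cycle, and some $q_j$ is in $B$. Since $j$ and $q_j$ determine $q_0$, the set of fixed points of $g$ is small.

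\emph{The group is maximal.} Let $f\in\Sym(X)\setminus\mathcal G$. We show that the group generated by $\mathcal G$ and $f$ is not cofinitary. If $f$ agrees with some $g\in\mathcal G$ at $\kappa$ many points, then $g^{-1}f$ witnesses this. Such a $g$ exists in the following cases.
\begin{itemize}
\item In Cases U and D, take $g=a_{h_{f,0}}$.
\item Under (E0), take the identity.
\item Under (E3), take $g=a_{h_k}\circ\dots\circ a_{h_1}$. By item~3 of Lemma~\ref{basic}, we have $g(r_\delta)=f(r_\delta)$ for almost all realized $\delta$.
\end{itemize}
In the remaining cases, let $a$ be the generator that received twin links from $f$. For $\zeta>0$ we have
\[
f(a(r_{\delta_\zeta}))=f(r_{\delta'_\zeta})=a(f(r_{\delta_\zeta})).
\]
For $\zeta=0$, the point $f(a(r_{\delta_0}))=f(r_{\delta'_0})$ lies in $X_{\delta'_0}$. However, $a(f(r_{\delta_0}))$ lies in $X_{\delta_0}$, because $f(r_{\delta_0})$ is not an endpoint of a link of $a$. Thus $(af)^{-1}(fa)$ has $\kappa$ many fixed points and is not the identity.

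\emph{The group is $\kappa$-Borel.} We show how to recover the word \eqref{word} from $g$. Again let $J=\{g_1,\dots,g_n\}$. Call $\delta$ \emph{clean} if $X_\delta$ contains no $J$-visible endpoint of a link in $\bigcup_{h\in J}L_h$. Observe the following.
\begin{itemize}
\item Sources, and endpoints of twin links, lie in trees of limit index.
\item In Case U, each $L_h$ has at most one target in the trees indexed by an interval $[\lambda,\lambda+\omega)$, because the $\delta_\zeta$ are limit ordinals.
\item Only finitely many targets from Case D are $J$-visible.
\end{itemize}
Hence, for every limit $\lambda$, all but finitely many $\delta\in[\lambda,\lambda+\omega)$ are clean.

Suppose that $\delta$ is clean and that distinct members of $J$ differ below $\delta$. Put $q_0=r_\delta$ and $q_j=a_{g_j}(q_{j-1})$. By induction on $j$,
\[
q_j=q_{j-1}[g_j\res\ell(q_{j-1}),0].
\]
Indeed, both $q_{j-1}$ and this child are $J$-visible, so neither is an endpoint of a link of $a_{g_j}$. For $j>1$, the involution $a_{g_j}$ does not pair $q_{j-1}$ with its parent, since the label of that edge is not an initial segment of $g_j$.

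Consequently, $n$ is the unique number such that, for almost all limit $\lambda$ and all but finitely many $\delta\in[\lambda,\lambda+\omega)$, the point $g(r_\delta)$ has depth $n$. In the same sense, $g_j(\xi)$ is the eventual value at $\xi$ of the $j$th label on the path to $g(r_\delta)$. These descriptions are first order in $g$. A permutation belongs to $\mathcal G$ if and only if it is the identity, or these descriptions define some $n\geq1$ and $g_1,\dots,g_n\in{}^\kappa2$ and the permutation equals $a_{g_n}\circ\dots\circ a_{g_1}$. As $a_h$ is first order in $h$, the set $\mathcal G$ is $\kappa$-Borel.
\end{proof}

\begin{remark}
No word as in \eqref{word} is the identity, since each has only a small set of fixed points. So $\mathcal G$ is the free product of $2^\kappa$ groups of order two.
\end{remark}

\section{Analytic maximal eventually different families}\label{families}

We continue to assume that $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. In a family of functions there is no composition, and hence no substitute for twin links. We first note what the method of \cite{HSmed,Smed} gives, and then show that it cannot be improved to a ZFC construction of an analytic family.

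\begin{proposition}\label{wc}
If $\kappa$ is weakly compact, there is a $\kappa$-Borel maximal eventually different family in ${}^\kappa\kappa$.
\end{proposition}

\begin{proof}
Fix an injection $c$ from ${}^{<\kappa}\kappa$ into the successor ordinals below $\kappa$. For $f\in{}^\kappa\kappa$, let $e_f(\alpha)=c(f\res\alpha)$, and let $R_f$ be the range of $e_f$. If $f\neq h$, then $e_f$ and $e_h$ are eventually different and $R_f\cap R_h$ is small. Let
\[
Y_f=\{s\in{}^{<\kappa}\kappa:\mathrm{dom}\,s\in R_f\text{ and }f(\mathrm{dom}\,s)=c(s)\},
\]
viewed as a tree under inclusion. It contains at most one sequence of each length. For $\alpha\in R_f$, we have $f(\alpha)=e_h(\alpha)$ if and only if $h\res\alpha\in Y_f$.

We define $D_f\subseteq R_f$ as follows. If $Y_f$ is small, let $D_f$ be the set of $\alpha\in R_f$ that are not lengths of members of $Y_f$. If some level of the tree $Y_f$ has size $\kappa$, let $D_f$ be the set of lengths of the members of the first such level. Otherwise let $D_f=\emptyset$; in this case $Y_f$ is a $\kappa$-tree, so it has a chain of size $\kappa$ by weak compactness. Thus:
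\begin{enumerate}[(a)]
\item for every $h$, the functions $f$ and $e_h$ agree on only a small subset of $D_f$;
\item either $|D_f|=\kappa$, or $D_f=\emptyset$ and $f$ agrees with some $e_h$ at $\kappa$ many points of $R_f$.
\end{enumerate}
Let $g_f$ agree with $f$ on $D_f$ and with $e_f$ elsewhere.

For $f\neq h$, the set $D_f\cap D_h$ is small, so $g_f$ and $g_h$ are eventually different by (a). For maximality, let $f$ be arbitrary. If $|D_f|=\kappa$, then $f$ agrees with $g_f$ at $\kappa$ many points. Otherwise take $h$ as in (b). The set $D_h\cap R_f$ is small, whether or not $h=f$, so $f$ agrees with $g_h$ at $\kappa$ many points.

Finally, $g_f$ is first order in $f$. Conversely, $f$ is recovered in a first order way from the values of $g_f$ at limit ordinals. So $\{g_f:f\in{}^\kappa\kappa\}$ is $\kappa$-Borel.
\end{proof}

\begin{remark}
For arbitrary $\kappa$, let $D_f=\emptyset$ if $Y_f$ has a chain of size $\kappa$, and $D_f=R_f$ otherwise. Then (a) and (b) still hold. Hence there is always a maximal eventually different family which is the union of an analytic set and the complement of an analytic set.
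\end{remark}

A forcing is \emph{$\kappa$-strategically closed} if player II has a strategy for lasting $\kappa$ moves in the following game. Two players build a descending sequence of conditions, and II moves at the even stages, including limits, starting with the trivial condition. In such a forcing, the intersection of a small family of dense open sets is dense. We use the standard fact that an iteration of such forcings with supports of size ${<}\kappa$ is $\kappa$-strategically closed, and that so is each of its tails in the corresponding intermediate model \cite[Section~7]{Cummings}.

\begin{definition}
A \emph{splitting scheme} in a tree $T$ is a system $((x_u,w_u):u\in{}^{<\kappa}2)$ of nodes of $T$ with the following properties. It is increasing in $u$, the length of $x_u$ is at least that of $u$, and $x_{u\conc0}$ and $x_{u\conc1}$ are incomparable.
\end{definition}

Given such a scheme, the functions $x_b=\bigcup_{\xi<\kappa}x_{b\res\xi}$, for $b\in{}^\kappa2$, are pairwise distinct members of $p[T]$. The next lemma is well known for closed forcing; compare \cite[Section~7]{Lucke} and \cite[Claim~8]{HSmad}.

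\begin{lemma}\label{abs}
Let $\bQ$ be $\kappa$-strategically closed, and let $T$ and $f$ be in the ground model $V$.
\begin{enumerate}[1.]
\item If $f$ is eventually different from every member of $p[T]$, then this remains true after forcing with $\bQ$.
\item If some condition forces that $p[T]$ has a member outside $V$, then $T$ has a splitting scheme in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~1, suppose that $q$ forces that $(\dot x,\dot w)\in[T]$ and that $\dot x$ agrees with $f$ at $\kappa$ many points. Let II follow the winning strategy. Player I starts with $q$, and then decides longer and longer initial segments of $(\dot x,\dot w)$, each containing a new point of agreement with $f$. The union of these segments is a branch in $V$ that contradicts the assumption.

For item~2, suppose that $q$ forces $(\dot x,\dot w)\in[T]$ and $\dot x\notin V$. We attach to each $u\in{}^{<\kappa}2$ a partial play according to the strategy, in which I starts with $q$. The play will end with a move $q_u$ of II that forces $(x_u,w_u)$ to be an initial segment of $(\dot x,\dot w)$. Start with $x_\emptyset=w_\emptyset=\emptyset$.

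Given $q_u$, there are two extensions of it which decide longer initial segments of $(\dot x,\dot w)$ with incomparable first coordinates. Continue the play with each of them, and let II respond. This defines the data for $u\conc0$ and $u\conc1$. If $u$ has limit length, take unions of the earlier plays and nodes, and let $q_u$ be the move of II. The resulting node is in $T$, because $q_u$ forces it to lie on a branch of $T$.
\end{proof}

Let $\bS$ be the following version of Jech's forcing. A condition is the downward closure $t$ of a small nonempty subset of ${}^\eta2$, for some $\eta<\kappa$. We call $\eta$ the \emph{height} of $t$, and the nodes of length $\eta$ its \emph{top nodes}. Conditions are ordered by end-extension. The union $S$ of a generic filter is a tree of height $\kappa$.

To get through limit stages, we use an auxiliary order $K$. Its elements are the sequences $\bar v=(v^j:j<\theta)$, where $0<\theta<\kappa$, of members of ${}^{<\kappa}2$ of a common length. Let $\tr(\bar v)\in\bS$ be the downward closure of $\{v^j:j<\theta\}$. Put $\bar w\leq\bar v$ if $\bar w$ has at least as many terms as $\bar v$, $w^j\supseteq v^j$ for all $j<\theta$, and $\tr(\bar w)\leq\tr(\bar v)$. Then:
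\begin{enumerate}[(K1)]
\item Every descending sequence in $K$ of length less than $\kappa$ has a lower bound, obtained by taking unions in each coordinate.
\item If $t\leq\tr(\bar v)$, there is $\bar w\leq\bar v$ with $\tr(\bar w)=t$. For any given $j$, we may take $w^j$ to be any top node of $t$ extending $v^j$.
\end{enumerate}
It follows that $\bS$ is $\sigma$-closed. It is also $\kappa$-strategically closed, since II can maintain a descending sequence in $K$ on the side.

The next lemma is the usual argument that $S$ is a Souslin tree.

\begin{lemma}\label{souslin}
The forcing $\bS$ forces the following. If $Y\subseteq S$ contains nodes of arbitrarily large length, then there is $u\in S$ such that $Y$ is \emph{dense above $u$}, that is, every $v\in S$ extending $u$ has an extension in $Y$.
\end{lemma}

\begin{proof}
Suppose that $t_0$ forces that $\dot Y\subseteq\dot S$ is not dense above any node. Intersecting small families of dense open sets, choose conditions $t_{n+1}\leq t_n$ of strictly increasing heights with the following property. Each $u\in t_n$ has an extension $u'\in t_{n+1}$ such that $t_{n+1}$ forces that no member of $\dot Y$ extends $u'$.

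For each of these nodes $u'$, choose a cofinal branch of $\bigcup_nt_n$ through $u'$. Adding the unions of these branches as top nodes gives a condition $t$ below all the $t_n$. Every top node of $t$ extends some $u'$. So $t$ forces that all members of $\dot Y$ are shorter than the height of $t$.
\end{proof}

\begin{lemma}\label{kill}
Suppose that $p[T]$ is an eventually different family and that $T$ has a splitting scheme. Then $\bS$ adds a function which is eventually different from every member of $p[T]$, as computed in the extension.
\end{lemma}

\begin{proof}
In the extension, choose for each $\alpha<\kappa$ a node $u_\alpha\in S$ of length $\alpha+1$, and define
\[
f(\alpha)=x_{u_\alpha}(\alpha).
\]
Suppose that some condition forces that $(\dot g,\dot w)\in[T]$ and that $\dot g$ agrees with $\dot f$ at $\kappa$ many points. By Lemma~\ref{souslin}, a stronger condition $t$ forces that
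\[
\dot Y=\{\dot u_\alpha:\dot g(\alpha)=\dot f(\alpha)\}
\]
is dense above some fixed $u\in t$. Extending $t$, we may assume that $t=\tr(\bar v_0)$, where $v^0_0$ and $v^1_0$ are distinct extensions of $u$.

Working in $V$, we build a descending sequence $(\bar v_\xi:\xi<\kappa)$ in $K$, using (K1) at limits. Given $\bar v_\xi$, first use (K2) to extend it to some $\bar v$ such that $\tr(\bar v)$ has height greater than $\xi$ and decides $(\dot g\res\xi,\dot w\res\xi)$.

Since $\dot Y$ is forced to be dense above $u$, there are $\alpha$, a condition $t'\leq\tr(\bar v)$ and a node $v\in t'$ extending $v^0$ such that $t'$ forces $\dot u_\alpha=v\in\dot Y$. Then $\alpha\geq\xi$ and
\[
t'\Vdash\dot g(\alpha)=x_v(\alpha).
\]
By (K2), extend $\bar v$ to a sequence with tree $t'$ whose coordinate $0$ extends $v$. Repeat this step for coordinate $1$, and call the result $\bar v_{\xi+1}$.

The initial segments decided along the way have as their union a branch $(g,w)\in[T]$ in $V$. For $e<2$, let $b_e=\bigcup_{\xi<\kappa}v^e_\xi$. By construction, $g$ agrees with $x_{b_e}$ at unboundedly many points. All three functions belong to the eventually different family $p[T]$, so $x_{b_0}=g=x_{b_1}$. This is impossible, since $b_0\neq b_1$.
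\end{proof}

We come to the main theorem of this section.

\begin{theorem}\label{nomed}
For every uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, there is a $\kappa$-strategically closed, $\kappa^+$-c.c. forcing after which no maximal eventually different family in ${}^\kappa\kappa$ is analytic.
\end{theorem}

\begin{proof}
The conditions of $\kappa$-Hechler forcing \cite{CS} are the pairs $(s,g)\in{}^{<\kappa}\kappa\times{}^\kappa\kappa$. We have $(s',g')\leq(s,g)$ if $s'\supseteq s$, $g'\geq g$ pointwise, and $s'(\alpha)>g(\alpha)$ for all $\alpha\in\mathrm{dom}\,s'\setminus\mathrm{dom}\,s$. This forcing is ${<}\kappa$-closed. Its generic function is eventually above every function of the ground model. The \emph{stem} of $(s,g)$ is $s$, and the \emph{stem} of a condition in $\bS$ is the condition itself.

Let $\bP$ be the iteration of length $\kappa^+$, with supports of size ${<}\kappa$, which uses $\bS$ at even stages and $\kappa$-Hechler forcing at odd stages. It is $\kappa$-strategically closed, so all stems belong to $V$.

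We check the chain condition. Call $q\in\bP$ \emph{flat} if $q\res\alpha$ decides the stem of $q(\alpha)$ for every $\alpha$ in the support of $q$. Given $q_0$, choose $q_{n+1}\leq q_n$ such that $q_{n+1}\res\alpha$ decides the stem of $q_n(\alpha)$ for every $\alpha$ in the support of $q_n$. This is possible because we only need to meet a small family of dense open sets. Now define a lower bound of the $q_n$ coordinatewise. At an even coordinate, take a lower bound in $V$ of the decided trees. At an odd coordinate, take the union of the decided stems and a name for the pointwise supremum of the side functions. This lower bound is flat, so the flat conditions are dense.

Two flat conditions with the same stems on the intersection of their supports are compatible. There are only $\kappa$ stems, and $\kappa^{<\kappa}=\kappa$. So the $\Delta$-system lemma shows that $\bP$ is $\kappa^+$-c.c.

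Let $G$ be generic, and write $V_\alpha$ for the model obtained after $\alpha$ stages. Suppose that $\mathcal E=p[T]$ is an eventually different family in $V[G]$. By the chain condition, $T\in V_\alpha$ for some even $\alpha<\kappa^+$.

If $\mathcal E\subseteq V_\alpha$, then the Hechler function added at stage $\alpha+1$ is eventually different from every member of $\mathcal E$.

Otherwise, item~2 of Lemma~\ref{abs}, applied to the tail of the iteration, shows that $T$ has a splitting scheme in $V_\alpha$. The set $p[T]$ of $V_\alpha$ is a subset of $\mathcal E$, so it is an eventually different family. By Lemma~\ref{kill}, in $V_{\alpha+1}$ some function $f$ is eventually different from every member of $p[T]$. By item~1 of Lemma~\ref{abs}, this remains true in $V[G]$.

In either case, $\mathcal E$ is not maximal.
\end{proof}

\begin{corollary}\label{global}
If ZFC is consistent, then so is ZFC together with GCH and the following statement. For every regular uncountable $\kappa$, there is a $\kappa$-Borel maximal cofinitary subgroup of $\Sym(\kappa)$, but no analytic maximal eventually different family in ${}^\kappa\kappa$.
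\end{corollary}

\begin{proof}
If $2^\kappa=\kappa^+$, counting names shows that the forcing of Theorem~\ref{nomed} has a dense subset of size $\kappa^+$. Over a model of GCH, iterate these forcings with Easton support through all regular uncountable $\kappa$.

We use the usual factor analysis of such iterations \cite[Section~7]{Cummings}. The part up to and including stage $\kappa$ is $\kappa^+$-c.c. and has a dense subset of size $\kappa^+$. The remainder is $\kappa^+$-strategically closed. Hence ZFC, cofinalities and GCH are preserved, and no subsets of $\kappa$ are added after stage $\kappa$. The conclusion of Theorem~\ref{nomed} for $\kappa$ therefore holds in the final model. Since GCH holds there, Theorem~\ref{main} provides the groups.
\end{proof}

\end{document}
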